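\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\Si}{\Sigma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\para}[1]{\bigskip\noindent\textbf{#1.}}

\title[Non-realization on circle bundles]{A short proof of non-realization for mapping class groups on circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

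\begin{document}

\begin{abstract}
Let $X$ be the circle bundle with Euler number $e$ over a closed surface $\Si_g$. Al Beaini, Chen and Tshishiku proved that $\Homeo^+(X)\to\Mod(\Si_g)$ has no section for an infinite family of pairs $(g,e)$ with $2g-2$ dividing $e$. We give a short proof, valid for a somewhat larger family. It uses the transfer homomorphism, Smith's theorem on periodic maps of $S^3$, and the braid and chain relations.
\end{abstract}

\maketitle

\section{Introduction}

Write $X_{g,e}$ for the oriented circle bundle with Euler number $e$ over the closed oriented surface $\Si_g$, where $g\ge2$. The fiber generates the center of $\pi_1(X_{g,e})$, and the quotient by the center is $\pi_1(\Si_g)$. Denote by $\Homeo^+(X_{g,e})$ the group of homeomorphisms that preserve orientation and induce the identity on the center. Its outer action on the quotient defines a surjection
\[\pi_{g,e}:\Homeo^+(X_{g,e})\to\Out^+\big(\pi_1(\Si_g)\big)\cong\Mod(\Si_g).\]
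Deciding whether $\pi_{g,e}$ has a section is a Nielsen realization problem.

A section exists for $e=\pm(2g-2)$, because $\Mod(\Si_g)$ acts on the unit tangent bundle; see \cite[\S1]{Souto}. Chen--Tshishiku \cite{CT} showed that a section can exist only if $2g-2$ divides $e$. Al Beaini--Chen--Tshishiku \cite{ACT} then excluded many multiples of $2g-2$. The purpose of this note is to give a simpler proof of their theorem, in the following form.

\begin{mainthm}\label{thm:main}
Let $g\ge2$ and $e\in\Z$. Suppose there are distinct primes $p,q$ such that $4pq$ divides both $2g+2$ and $e$. Then $\pi_{g,e}:\Homeo^+(X_{g,e})\to\Mod(\Si_g)$ does not split.
\end{mainthm}

\begin{corollary}[the main theorem of \cite{ACT}]
Let $g=4k-1$, let $p$ be an odd prime factor of $k$, and let $e$ be a multiple of $(2g-2)2p$. Then $\pi_{g,e}$ does not split.
\end{corollary}

Indeed, $2g+2=8k$ and $(2g-2)2p=8p(2k-1)$, so Theorem \ref{thm:main} applies with $q=2$. Taking both primes odd gives cases outside the corollary, such as $\Si_{29}\times S^1$.

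\para{Sketch of the proof}
A section gives an action of a central extension of $\Mod(\Si_g,*)$ on the universal cover $\R^3$ of $X_{g,e}$. We take $\alpha\in\Mod(\Si_g,*)$ of order $pq$ to be a power of the rotation of the curve $y^2=x^{2g+2}-1$. A transfer computation shows that $\alpha$ has a lift of finite order. By Smith's theorem this lift fixes a line, which is preserved by the centralizers of $\alpha^p$ and $\alpha^q$. One commutator and the chain relation produce a nontrivial point-push from these centralizers. This makes a $\Z^2$ of deck transformations preserve the line, which is impossible.

\para{Relation to earlier work}
The idea of spreading a fixed set through the centralizers of two powers of a periodic element is due to Chen \cite[\S2]{Chen} and Chen--Salter \cite{CS}. Its use for circle bundles, together with Smith theory, is due to \cite{ACT}. We keep this outline, but choose a different $\alpha$ and replace the two long steps of \cite{ACT}.

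First, \cite{ACT} finds a fixed point by smoothing a dihedral action with Pardon's theorem \cite{Pardon}, making it isometric with the Meeks--Scott theorem \cite{MS}, and computing in two Thurston geometries. The algebraic Lemma \ref{lem:lift} replaces all of this. Orbifold subgroups of $\Mod(\Si_g,*)$ were used earlier to control an Euler number by Mann--Wolff \cite{MW}, for actions on the circle.

Second, \cite{ACT} proves that the two centralizers generate $\Mod(\Si_g,*)$, by symmetry breaking and an induction over subsurfaces along about $2g$ drawn curves. We need only one point-push, and we obtain it from two relations. Lemma \ref{lem:twists} is a variant of Chen's computation with six half-twists on the sphere \cite[\S2]{Chen}. No result of the papers just discussed is used in the proof.

\para{A question}
Theorem \ref{thm:main} restricts the genus even when the bundle is trivial.

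\begin{question}
Is there any $g\ge2$ for which $\pi_{g,0}$ splits?
\end{question}

\section{Proof of Theorem \ref{thm:main}}

Put $\Si=\Si_g$ and $X=X_{g,e}$, and name the primes so that $p$ is odd. Set
\[N=2g+2,\qquad M=N/pq.\]
By hypothesis $M$ is a multiple of $4$. We assume that $\pi_{g,e}$ has a section $\sigma$ and derive a contradiction.

\subsection{Step 1: lifting to the universal cover}

The universal cover of $X$ is $\R^3$, with deck group
\begin{equation}\label{eqn:pi1}
\pi_1(X)=\big\langle a_1,b_1,\dots,a_g,b_g,z\ \big|\ z\text{ central},\ [a_1,b_1]\cdots[a_g,b_g]=z^e\big\rangle.
\end{equation}
Let $G<\Homeo^+(\R^3)$ consist of all lifts of elements of $\sigma(\Mod(\Si))$. Then $\pi_1(X)$ is normal in $G$, and $z$ is central in $G$ by the definition of $\Homeo^+(X)$.

We use the Dehn--Nielsen--Baer identification $\Mod(\Si,*)=\Aut^+(\pi_1(\Si))$, under which the point-pushing subgroup $\pi_1(\Si)$ is the group of inner automorphisms \cite[Ch.~8]{FM}. Conjugation on $\pi_1(X)/\langle z\rangle=\pi_1(\Si)$ gives a homomorphism $G\to\Mod(\Si,*)$. It maps $\pi_1(X)$ onto $\pi_1(\Si)$ with kernel $\langle z\rangle$. The induced map $G/\pi_1(X)\to\Mod(\Si)$ is an isomorphism because $\sigma$ is a section. Hence we have a central extension
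\begin{equation}\label{eqn:ext}
1\to\langle z\rangle\to G\to\Mod(\Si,*)\to1.
\end{equation}
From now on, a \emph{lift} of an element of $\Mod(\Si,*)$ means a preimage in $G$.

\subsection{Step 2: a fixed line}

We construct an element $\alpha\in\Mod(\Si,*)$ of order $pq$ with the following property.

\begin{proposition}\label{prop:line}
There is a lift $\wt\alpha$ of $\alpha$ of order $pq$, and $\Fix(\wt\alpha^p)=\Fix(\wt\alpha^q)$. This common fixed set $L\subset\R^3$ is homeomorphic to $\R$.
\end{proposition}

\para{The element $\alpha$}
View $\Si$ as the double cover of $S^2$ branched over $N$ equally spaced points of the equator, with $*$ lying over the north pole. Let $r$ be the homeomorphism of $\Si$ that fixes $*$ and covers the rotation by $2\pi/N$ about the polar axis. We also write $r$ for its class in $\Mod(\Si,*)$, and we set
\[\alpha=r^M.\]

The rotations of $S^2$ that preserve the branch set form a dihedral group of order $2N$. The homeomorphisms of $\Si$ covering them form a group $F$ of order $4N$, the Accola--Maclachlan group. The orbifold $\Si/F$ is a sphere with cone points of orders $2$, $4$ and $N$. These come, respectively, from the midpoints of the equatorial arcs between branch points, from the branch points, and from the poles. So its fundamental group is the hyperbolic triangle group
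\[\Delta=\langle x,y\mid x^2=y^4=(xy)^N=1\rangle,\qquad \Delta/\pi_1(\Si)=F.\]
Since $\pi_1(\Si)$ has trivial centralizer in $\Isom^+(\mathbb H^2)$, conjugation embeds $\Delta$ in $\Aut^+(\pi_1(\Si))=\Mod(\Si,*)$. The class $r$ generates the stabilizer in $\Delta$ of the basepoint of $\mathbb H^2$ over $*$. Thus $r$ is an element of $\Delta$ of order $N$, and $\alpha$ has order $pq$.

\begin{lemma}\label{lem:lift}
The element $\alpha$ has a lift $\wt\alpha$ of order $pq$.
\end{lemma}

\begin{proof}
Let $\Lambda<G$ be the preimage of $\Delta$, so that $\Lambda/\pi_1(X)=F$. Since $4pq$ divides $e$, the presentation \eqref{eqn:pi1} shows that there is a homomorphism
\[\phi:\pi_1(X)\to\Z/4pq\Z,\qquad \phi(z)=1,\quad\phi(a_i)=\phi(b_i)=0.\]
Let $V:\Lambda\to\Z/4pq\Z$ be the transfer of $\phi$. Recall \cite[\S10.1]{Robinson} that $V$ is a homomorphism, and that if the image of $\lambda\in\Lambda$ in $F$ has order $n$, then
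\[V(\lambda)=\sum_h\phi(h\lambda^nh^{-1}),\]
where $h$ runs over representatives of the $4N/n$ left cosets of $\langle\lambda\rangle\pi_1(X)$ in $\Lambda$.

Suppose that $\lambda$ is a lift of an element of $\Delta$ of finite order $n$, so $\lambda^n=z^s$ for some $s\in\Z$. The image of $\lambda$ in $F$ also has order $n$, because $\pi_1(\Si)$ is torsion-free. As $z$ is central, the formula becomes
\begin{equation}\label{eqn:transfer}
V(\lambda)=\frac{4N}{n}\,s.
\end{equation}
If $n$ divides $4$, this is a multiple of $N$ and so vanishes in $\Z/4pq\Z$. Thus $V$ kills $z$ and the lifts of $x$ and $y$. These generate $\Lambda$, so $V=0$.

Now let $\wt r$ be a lift of $r$, with $\wt r^N=z^s$. By \eqref{eqn:transfer}, $4s=V(\wt r)=0$ in $\Z/4pq\Z$, so $pq$ divides $s$. Then $\wt\alpha=\wt r^Mz^{-s/pq}$ is a lift of $\alpha$ with $\wt\alpha^{pq}=1$.
\end{proof}

We need the following classical theorem, which requires no smoothness or tameness.

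\begin{theorem}[Smith {\cite[\S7.3]{Smith}}]\label{thm:smith}
The fixed set of an orientation-preserving homeomorphism of $S^3$ of prime order is either empty or homeomorphic to a circle.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:line}]
Take $\wt\alpha$ from Lemma \ref{lem:lift}. The maps $\wt\alpha^p$ and $\wt\alpha^q$ have prime order, and they extend to $S^3=\R^3\cup\{\infty\}$ fixing $\infty$. By Theorem \ref{thm:smith}, the closed subsets $L=\Fix(\wt\alpha^p)$ and $L'=\Fix(\wt\alpha^q)$ of $\R^3$ are homeomorphic to $\R$.

The map $\wt\alpha^q$ commutes with $\wt\alpha^p$, so it preserves $L$. Its order $p$ is odd, and $\Homeo(\R)$ has no nontrivial element of odd order, so it fixes $L$ pointwise. Thus $L\subset L'$. The only closed subset of $\R$ homeomorphic to $\R$ is $\R$ itself, so $L=L'$.
\end{proof}

\subsection{Step 3: a point-push from the centralizers}

Let $\Gamma<\Mod(\Si,*)$ be the subgroup generated by the centralizers of $\alpha^p$ and $\alpha^q$.

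\begin{proposition}\label{prop:push}
The group $\Gamma$ contains a nontrivial element of $\pi_1(\Si)$.
\end{proposition}

The branch points cut the equator into $N$ arcs. Their preimages are simple closed curves $c_i\subset\Si\setminus\{*\}$, which we index by $i\in\Z/N\Z$ so that $r(c_i)=c_{i+1}$. Consecutive curves cross once, and all other pairs are disjoint. Write $\tau_c$ for the Dehn twist about a curve $c$, and put $t_i=\tau_{c_i}\in\Mod(\Si,*)$. Then
\[\alpha t_i\alpha^{-1}=t_{i+M},\qquad t_it_{i+1}t_i=t_{i+1}t_it_{i+1},\qquad t_it_j=t_jt_i\ \text{ if } j\ne i\pm1.\]

\begin{lemma}\label{lem:twists}
Every $t_i$ lies in $\Gamma$.
\end{lemma}

\begin{proof}
Fix $i$ and consider
\[u=\prod_{j=0}^{q-1}t_{i+jpM},\qquad v=\prod_{l=0}^{p-1}t_{i+1+lqM}.\]
Within each product the factors commute, since $M\ge4$. Conjugation by $\alpha^p$ permutes the factors of $u$, and conjugation by $\alpha^q$ permutes those of $v$. Hence $u,v\in\Gamma$.

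The indices of a factor of $v$ and a factor of $u$ differ by $1+(lq-jp)M$. Modulo $N=pqM$, this is never $-1$, because $M$ does not divide $2$. It equals $1$ only if $pq$ divides $lq-jp$, that is, only if $j=l=0$. So $t_i,t_{i+1}$ is the only non-commuting pair among all these factors. The other factors therefore cancel from the commutator of $u$ and $v$, and the braid relation gives
\[uvu^{-1}v^{-1}=t_it_{i+1}t_i^{-1}t_{i+1}^{-1}=t_{i+1}^{-1}t_i.\]
Thus $t_{i+1}^{-1}t_i\in\Gamma$ for every $i$, and so $t_i^{-1}t_m\in\Gamma$ for all $i,m$. In particular
\[t_i^{-q}u=\prod_{j=0}^{q-1}\big(t_i^{-1}t_{i+jpM}\big)\in\Gamma,\]
so $t_i^q\in\Gamma$. The same argument with $v$ gives $t_{i+1}^p\in\Gamma$. Both statements hold for every $i$, and $p,q$ are coprime, so $t_i\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:push}]
By Lemma \ref{lem:twists}, $\Gamma$ contains
\[\gamma=(t_1t_2\cdots t_{2g-1})^{2g}\,t_{2g+1}^{-2}.\]
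We show that $\gamma$ is a nontrivial point-push. Let $B\subset S^2$ be a thin disk neighborhood of the union of the arcs below $c_1,\dots,c_{2g-1}$. Its preimage is a regular neighborhood of the chain $c_1,\dots,c_{2g-1}$. The complementary disk contains the north pole and the arc below $c_{2g+1}$, whose endpoints are the two remaining branch points. The preimage of this disk is therefore an annulus with core $c_{2g+1}$ that contains $*$.

Call the boundary curves of this annulus $d$ and $d'$, where $*$ lies between $c_{2g+1}$ and $d$. Then $\tau_{d'}=t_{2g+1}$ in $\Mod(\Si,*)$. The chain relation \cite[Prop.~4.12]{FM} says that $(t_1\cdots t_{2g-1})^{2g}=\tau_d\tau_{d'}$. Hence
\[\gamma=\tau_d\,\tau_{c_{2g+1}}^{-1}.\]
The curves $d$ and $c_{2g+1}$ bound an annulus containing $*$, so $\gamma$ is the push of $*$ once around this annulus \cite[Fact~4.7]{FM}. That loop is nontrivial in $\pi_1(\Si)$, because $c_{2g+1}$ crosses $c_{2g}$ exactly once.
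\end{proof}

\subsection{Step 4: the contradiction}

Let $\beta$ be $\wt\alpha^p$ or $\wt\alpha^q$, and suppose that the image of $f\in G$ in $\Mod(\Si,*)$ commutes with that of $\beta$. By \eqref{eqn:ext}, $f\beta f^{-1}=\beta z^m$ for some $m\in\Z$. Both $\beta$ and $f\beta f^{-1}$ have finite order, while $z$ is central of infinite order, so $m=0$. Hence $f$ preserves $\Fix(\beta)$, which is $L$ by Proposition \ref{prop:line}. It follows that the whole preimage of $\Gamma$ in $G$ preserves $L$.

By Proposition \ref{prop:push}, this preimage contains a deck transformation $\wt\gamma\in\pi_1(X)$ with nontrivial image in $\pi_1(\Si)$. It also contains $z$. The group $\langle\wt\gamma,z\rangle\cong\Z^2$ of deck transformations then acts freely and properly discontinuously on $L\cong\R$. The quotient is a connected $1$-manifold with fundamental group $\Z^2$, and no such manifold exists. This proves Theorem \ref{thm:main}. \qed

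\begin{remark}
The group $F$ and the twists $t_i$ commute with the covering involution of $\Si\to S^2$. So the proof can be run with $\Mod(\Si,*)$ replaced by the preimage of the hyperelliptic mapping class group. Under the hypotheses of Theorem \ref{thm:main}, $\pi_{g,e}$ therefore has no section even over that subgroup.
\end{remark}

\end{document}
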